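\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\SC}[1]{(S/C)^{[#1]}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Relative Hilbert schemes by a single localization]{Intersection numbers on relative Hilbert schemes of points by a single localization}
\author{Claude}
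\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour and Sheshmani wrote the generating series of top intersection numbers on the Hilbert schemes of points of a surface relative to a smooth curve as a quotient of two non-relative series. We derive their formula from one application of Atiyah--Bott localization, on the Li--Wu family of the degeneration to the normal cone, with $\CC^*$ scaling the base. Rubber Hilbert schemes, cotangent line classes and relative localization are not needed. We also state two assumptions that are implicit in the original proof, show that the formula fails without them, and remove one of them by correcting the denominator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Integrals over the Hilbert schemes $S^{[n]}$ of points on a nonsingular complex surface often have simple generating series. The first example is G\"ottsche's formula \cite{G90} for the Euler characteristics, whose series is $\Xi(q)^{-e(S)}$, where $\Xi(q)=\prod_{n>0}(1-q^n)$. The tangent bundle of $S^{[n]}$ can be twisted by a line bundle $M$ on $S$. This gives a rank $2n$ bundle $\cT^{[n]}_S(M)$, recalled in Section \ref{sec:CO}, and G\"ottsche's formula extends to it.

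\begin{theorem*}[Carlsson--Okounkov {\cite[Corollary 1]{CO12}}]
Let $S$ be a nonsingular quasi-projective surface with a possibly trivial $\CC^*$-action whose fixed locus is proper, and let $M$ be an equivariant line bundle. With integrals defined by localization,
\begin{equation}\label{eq:CO}
\sum_{n\ge0}q^n\int_{S^{[n]}}e(\cT^{[n]}_S(M))=\Xi(q)^{-\int_Sc_2(T_S\otimes M)}.
\end{equation}
\end{theorem*}

Gholampour and Sheshmani \cite{GS} carried \eqref{eq:CO} over to Hilbert schemes relative to a smooth curve $C\subset S$. They deduced this from a general comparison of relative and non-relative integrals, which is their main theorem. Their proof, the only one we know of, has two stages. First they treat a ruled surface over $C$ relative to a section, using the relative localization formula of \cite{MNOP06}. That formula involves the rubber Hilbert schemes and their cotangent line classes, and they show that the rubber integrals vanish. Then they pass to a general pair $(S,C)$ by the degeneration formula.

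We observe that the degeneration to the normal cone has a $\CC^*$-action of its own, which scales the base. On the associated family of Hilbert schemes, each fixed locus is the product of a relative Hilbert scheme of $(S,C)$ and the fixed locus of an ordinary Hilbert scheme of the normal bundle. These are exactly the spaces that appear in the theorem, so a single localization proves it. No rubber space occurs. The one new normal direction is found from the fact that the special fiber is a principal divisor.

This action is well known in Gromov--Witten theory, where Fan and Lee \cite{FL19} use it to make the degeneration to the normal cone into a master space. Gu\'er\'e \cite{Gu19} computes invariants of the general fiber of an equivariant family over $\Af^1$ by localizing in the special fiber. Our last step, which separates the factors of a localization formula by their dependence on the equivariant parameter, is a standard device; compare \cite[Section 4]{MNOP06}.

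\subsection{Main results}\label{sec:main}
From now on $S$ is a nonsingular projective surface, $C\subset S$ is a smooth divisor, and $M\in\Pic(S)$. The relative Hilbert scheme $\SC{n}$ of Li and Wu \cite{LW15} is a smooth proper Deligne--Mumford stack of dimension $2n$ that compactifies $(S\setminus C)^{[n]}$. To a good degeneration $S\rightsquigarrow S_1\cup_CS_2$ they attach a proper family $\fH^{[n]}$ over the base curve, with general fiber $S^{[n]}$ and special fiber
\begin{equation}\label{eq:fiber}
D_0\cup\dots\cup D_n,\qquad D_a=(S_1/C)^{[a]}\times(S_2/C)^{[n-a]}.
\end{equation}

Following \cite{GS}, we consider an assignment of classes $A^{[n]}_{S/C}(M)\in K(\SC{n})$ to all $(S,C,M,n)$, written $A_S^{[n]}(M)$ when $C$ is empty, with these properties.
\begin{enumerate}[(i)]
\item On the point $\SC{0}$ the class is trivial.
\item If $(S,M)$ degenerates to $(S_1,M_1)\cup_C(S_2,M_2)$, then $A_S^{[n]}(M)$ degenerates in the family $\fH^{[n]}$ to a class $\cK$ on the special fiber with
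\[
\cK|_{D_a}=A^{[a]}_{S_1/C}(M_1)\boxplus A^{[n-a]}_{S_2/C}(M_2).
\]
\item A $\CC^*$-action on $(S,C,M)$ gives an equivariant lift of $A^{[n]}_{S/C}(M)$.
\end{enumerate}
The Euler class of $A^{[n]}$ means the class $c_{2n}(A^{[n]})$, and
\[
Z_A(S/C,M)=\sum_{n\ge0}q^n\int_{\SC{n}}c_{2n}(A^{[n]}_{S/C}(M)).
\]

As in \cite{GS}, property (ii) is needed only for the degeneration to the normal cone
\[
X=\operatorname{Bl}_{C\times0}(S\times\Af^1)\longrightarrow\Af^1
\]
and the pullback $M^*$ of $M$ to $X$. The special fiber is $S\cup\PP$, where $\PP$ is ruled over $C$ and meets $S$ along a section $C_\infty$. The complement $\cN=\PP\setminus C_\infty$ is the total space of the normal bundle of $C$ in $S$.

Let $\CC^*$ act on $X$ by lifting $\lambda\cdot(x,s)=(x,\lambda^{-1}s)$. It fixes the component $S$ pointwise and scales the fibers of $\cN$ with weight one. We write $t$ for the equivariant parameter. The map $X\to S$ is invariant, so $M^*$ is naturally equivariant. On $\cN$ it is the pullback of $M|_C$, with weight zero along $C$. The class $A^{[n]}_\cN(M^*)$ is the restriction of $A^{[n]}_{\PP/C_\infty}(M^*)$ to the open set $\cN^{[n]}$, and we define by localization
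\begin{align*}
Z_A(\cN,M^*)&=\sum_{n\ge0}q^n\int_{\cN^{[n]}}c_{2n}(A^{[n]}_\cN(M^*)),\\
W&=\sum_{n\ge0}q^n\int_{\cN^{[n]}}c(A^{[n]}_\cN(M^*))\ \in\ \QQ((t))[[q]].
\end{align*}
The integral of $c_j$ over $\cN^{[n]}$ lies in $\QQ\,t^{j-2n}$. Hence $Z_A(\cN,M^*)$ is the constant term $[t^0]W$. In particular it does not depend on $t$ and is its own non-equivariant limit.

Properties (ii) and (iii) have to be compatible. For the degeneration $X$, the class
\[
\cK_a=A^{[a]}_{S/C}(M)\boxplus A^{[n-a]}_{\PP/C_\infty}(M^*),
\]
with the trivial action on the first summand, is an equivariant lift of $\cK|_{D_a}$. We ask the following.
\begin{enumerate}
\item[(iv)] $\cK_i$ and $\cK_a$ agree on the fixed locus of $D_i\cap D_a$, for all $i$ and $a$.
\end{enumerate}
This is automatic when (ii) holds equivariantly.

\begin{theorem}\label{thm:main}
Let $A$ satisfy {\rm(i)--(iv)}.
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem 1]{GS})} Suppose that the Euler class is the top graded piece of the equivariant total Chern class, that is, $c_j(A^{[n]}_\cN(M^*))=0$ for $j>2n$. Then
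\[
Z_A(S/C,M)=\frac{Z_A(S,M)}{Z_A(\cN,M^*)}.
\]
\item[(b)] For arbitrary virtual classes,
\[
Z_A(S/C,M)=\frac{Z_A(S,M)}{\exp\big([t^0]\log W\big)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The statement printed in \cite{GS} mentions neither (iv) nor the condition in (a). The proof there relies on both, and the statement is false if either is omitted. We show this in Section \ref{sec:hyp}. Thus (a) is the theorem in the generality in which it is proven in \cite{GS}. Part (b) also covers the Segre classes considered there, for which the formula in (a) fails.
\end{remark}

Theorem \ref{thm:main} is proven in Section \ref{sec:proof}. In Section \ref{sec:CO} we recover its main application, the relative form of \eqref{eq:CO}.

\begin{theorem}[{\cite[Theorem 2]{GS}}]\label{thm:CO}
If $C\subset S$ is a disjoint union of nonsingular curves, then
\[
Z_\cT(S/C,M)=\Xi(q)^{-\int_Sc_2(T_S(-\log C)\otimes M)}.
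\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $f:\fH^{[n]}\to\Af^1$ be the Li--Wu family of $X$. We find its fixed loci (Lemma \ref{lem:fixed}), localize (Proposition \ref{prop:loc}), and take the constant term in $t$. Two standard facts are used.

The first is the description of $\fH^{[n]}$ from \cite{LW15}; see also \cite[Section 3]{T12}. It is a Deligne--Mumford stack, and $f$ is proper. A point of $f^{-1}(0)$ is a length $n$ subscheme $Z$ of the smooth locus of a chain
\[
S\cup\Delta_1\cup\dots\cup\Delta_k\cup\PP\qquad(k\ge0).
\]
Here the $\Delta_j$ are ruled over $C$, the subscheme meets each of them, and it is taken up to fiberwise scaling of the $\Delta_j$. The point lies on $D_a$ when one of the $k+1$ double curves leaves length $a$ on the side of $S$. Cutting along that curve gives the product decomposition in \eqref{eq:fiber}. Near this point, $\fH^{[n]}$ has a smooth chart which is smooth over $\Af^{k+1}$. The coordinates smooth the double curves, and $f$ is their product. So $\fH^{[n]}$ is smooth, and $f^{-1}(0)=D_0+\dots+D_n$ is a reduced divisor with simple normal crossings.

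The second is the Atiyah--Bott formula for stacks \cite{AB84,GP99}, \cite[Section 5.3]{K99}. Let $Y$ be a smooth separated Deligne--Mumford stack of finite type with a $\CC^*$-action, and let $\iota:F\to Y$ be the fixed locus. Then
\begin{equation}\label{eq:AB}
[Y]=\iota_*\frac{[F]}{e(N_{F/Y})}
\end{equation}
in the rational equivariant Chow group of $Y$ with $t$ inverted. Properness is not required.

By functoriality, the action on $X$ induces an action on $\fH^{[n]}$. On the special fiber it scales $Z\cap\cN$ and leaves the rest of $Z$ unchanged. The base has weight $-1$, so the equivariant divisor classes satisfy
\begin{equation}\label{eq:principal}
D_0+\dots+D_n=f^*[0]=-t.
\end{equation}
Let $B_a\subset\SC{a}$ be the boundary divisor, the complement of $(S\setminus C)^{[a]}$. Let $\nu_b$ be the normal bundle of $(\cN^{[b]})^{\CC^*}$ in $\cN^{[b]}$.

\begin{lemma}\label{lem:fixed}
The fixed locus of $\fH^{[n]}$ is the disjoint union, over $a+b=n$, of the stacks $F_a=\SC{a}\times(\cN^{[b]})^{\CC^*}$, and
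\[
e(N_{F_a/\fH^{[n]}})=-(t+B_a)\,e(\nu_b).
\]
\end{lemma}

\begin{proof}
All fixed points lie in $f^{-1}(0)$. Sorting the points of this fiber by the length $b$ of $Z\cap\cN$ partitions it into the invariant pieces
\[
U_a=\SC{a}\times\cN^{[b]}.
\]
The action on the first factor is trivial, so the fixed locus of $U_a$ is $F_a$, with normal bundle $\nu_b$ in $U_a$.

The piece $U_a$ is open in $D_a$, so its normal bundle in $\fH^{[n]}$ is $\cO(D_a)|_{U_a}$. A point of $U_a$ lies on another $D_i$ exactly when $k>0$. Thus the other components together cut out the divisor $B_a\times\cN^{[b]}$ on $U_a$, and \eqref{eq:principal} gives $D_a|_{U_a}=-t-B_a$.
\end{proof}

Define
\[
P=\sum_{n\ge0}q^n\sum_{i=0}^n\int_{D_i}c(\cK_i),\qquad
R=\sum_{a\ge0}q^a\int_{\SC{a}}\frac{c(A^{[a]}_{S/C}(M))}{1+B_a/t}.
\]

\begin{prop}\label{prop:loc}
$P=R\cdot W$ in $\QQ((t))[[q]]$.
\end{prop}

\begin{proof}
Intersect \eqref{eq:AB} for $Y=\fH^{[n]}$ with the Cartier divisor $D_i$. This writes $[D_i]$ as a sum of classes supported on the loci $D_i\cap F_a$, on which $\cK_i=\cK_a$ by (iv). By Lemma \ref{lem:fixed},
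\[
\int_{D_i}c(\cK_i)=\sum_{a+b=n}\int_{F_a}\frac{D_i\cdot c(\cK_a)}{-(t+B_a)\,e(\nu_b)}.
\]
Sum over $i$ and use \eqref{eq:principal}. The right hand side becomes
\[
\sum_{a+b=n}\ \int_{\SC{a}}\frac{c(A^{[a]}_{S/C}(M))}{1+B_a/t}\ \cdot\int_{(\cN^{[b]})^{\CC^*}}\frac{c(A^{[b]}_\cN(M^*))}{e(\nu_b)},
\]
which is the coefficient of $q^n$ in $R\cdot W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $D_i$ are proper, so $P$ contains no negative powers of $t$. At $t=0$ its $q^n$-coefficient is the integral of $c_{2n}(\cK)$ over $f^{-1}(0)$. By (ii) and conservation of number, this equals the integral of $c_{2n}(A_S^{[n]}(M))$ over the general fiber $S^{[n]}$. Expanding $1/(1+B_a/t)$ shows that $R$ contains no positive powers of $t$. We obtain
\[
[t^0]P=Z_A(S,M),\qquad[t^0]R=Z_A(S/C,M).
\]
On each of $\QQ[[t]][[q]]$ and $\QQ[t^{-1}][[q]]$, the map $[t^0]$ is a ring homomorphism and commutes with $\log$. The series $P$, $R$, $W$ all equal $1$ at $q=0$, so Proposition \ref{prop:loc} gives
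\[
\log Z_A(S,M)=\log Z_A(S/C,M)+[t^0]\log W.
\]
This is (b). In case (a), $W$ also lies in $\QQ[t^{-1}][[q]]$, so the last term equals $\log\,[t^0]W=\log Z_A(\cN,M^*)$.
\end{proof}

\section{Proof of Theorem \ref{thm:CO}}\label{sec:CO}

On any of the Hilbert schemes above, let $p$ be the projection from the universal surface and let $\cI$ be the universal ideal sheaf. Let $\cE$ be the cone of $\cO\to R\mathcal{H}om(\cI,\cI)$, a perfect complex supported on the universal subscheme. With $M$ pulled back to the universal surface, the twisted tangent bundle and the tautological bundle are
\[
\cT^{[n]}(M)=Rp_*(\cE\otimes M)[1],\qquad M^{[n]}=p_*(M\otimes\cO/\cI).
\]
When $p$ is proper, the class of $\cT^{[n]}(M)$ is $Rp_*M-Rp_*R\mathcal{H}om(\cI,\cI\otimes M)$, as in \cite{CO12,GS}.

\begin{lemma}\label{lem:T}
$\cT^{[n]}(M)$ and $M^{[n]}$ are vector bundles of ranks $2n$ and $n$, and both satisfy {\rm(i)--(iv)}.
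\end{lemma}

\begin{proof}
The universal subscheme is finite and flat of degree $n$, so $M^{[n]}$ is locally free of rank $n$. The ideal $I$ of a finite subscheme of the smooth locus of a surface has projective dimension at most one, and $\mathcal{H}om(I,I)=\cO$. So $\cE[1]$ restricts on each fiber of $p$ to the finite length sheaf $\mathcal{E}xt^1(I,I)$. Hence $\cT^{[n]}(M)$ is a vector bundle, and its rank is $2n$ by Riemann--Roch.

Both constructions commute with base change, are natural for isomorphisms, and take disjoint unions of subschemes to direct sums. This gives (i) and (iii). Applying them to the whole family $\fH^{[n]}$ gives (ii), equivariantly in the case of $X$, and hence (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CO}]
Put $\mu=c_1(M|_C)$ and $\ell=c_1(N_{C/S})$. Then
\[
\int_\cN c_2(T_\cN\otimes M^*)=\int_C\frac{(c_1(T_C)+\mu)(t+\ell+\mu)}{t+\ell}=e(C)+M\cdot C.
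\]
By Theorem \ref{thm:main}(a) and \eqref{eq:CO} for $S$ and $\cN$, we have $Z_\cT(S/C,M)=\Xi(q)^{-\eta}$ with
\[
\eta=e(S)-e(C)-(K_S+C)\cdot M+M^2.
\]
The bundle $T_S(-\log C)$ has $c_1=-K_S-C$ and $c_2=e(S)-e(C)$, so $\eta$ is the required exponent.

Here all components of $C$ are expanded simultaneously, as in \cite{LW15}. If they are expanded independently, add them one at a time. Section \ref{sec:proof} is unchanged when $S$ carries further relative curves disjoint from $C$, and each component $C_j$ multiplies the series by $\Xi(q)^{e(C_j)+M\cdot C_j}$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:hyp}

This section compares our hypotheses with those of \cite{GS}. It is not used in the proofs above.

The proof of \cite[Proposition 3]{GS} factors each localization term of $(\PP/C_\infty)^{[n]}$ into an integral over $\cN^{[b]}$ and a rubber integral whose $K$-class has no weights. It therefore uses the following property.
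\begin{enumerate}
\item[$(*)$] On the part of the fixed locus of $(\PP/C_\infty)^{[n]}$ where $Z\cap\cN$ has length $b$, we have $A^{[n]}_{\PP/C_\infty}(M^*)=u+v$, where $u$ has weight zero and $v$ is the pullback of $A^{[b]}_\cN(M^*)$.
\end{enumerate}
It also uses the equivariant identity $c_{2n}(u+v)=c_{2n-2b}(u)\,c_{2b}(v)$. This discards the classes $c_j(v)$ with $j>2b$, which is where the condition in Theorem \ref{thm:main}(a) enters. Our condition (iv) asks for no more than $(*)$.

\begin{lemma}
Properties {\rm(ii)}, {\rm(iii)} and $(*)$ imply {\rm(iv)}.
\end{lemma}

\begin{proof}
By $(*)$, on each component of the fixed locus of $D_i\cap D_a$, both $\cK_i$ and $\cK_a$ differ from the same class $v$ by classes of weight zero. So $\cK_i-\cK_a$ has weight zero there, and is determined by its underlying non-equivariant class. That class vanishes by (ii).
\end{proof}

Neither hypothesis can be dropped, whichever lift of the action to $M^*$ is chosen.

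\begin{example}[Condition (iv) is needed]
Let
\[
A^{[n]}_{S/C}(M)=\cO(C)^{[n]}\oplus\cO(-C)^{[n]},
\]
a rank $2n$ bundle that does not depend on $M$. Properties (i) and (iii) are clear. For (ii), take the tautological bundle of $\cO(S_1)\oplus\cO(S_2)$ on the total space of the degeneration. The latter is trivial on the general fiber and restricts to $\cO(C)\oplus\cO(-C)$ on each $S_i$. For $n>0$ the bundle $\cO^{[n]}$ has the invariant nowhere vanishing section $1$, so $Z_A(S,M)=Z_A(\cN,M^*)=1$. But $\SC{1}=S$, and
\[
Z_A(S/C,M)=1-C^2q+\cdots.
\]
So the formula fails whenever $C^2\ne0$.
\end{example}

\begin{example}[The condition in (a) is needed]
Let $A^{[n]}(M)=-M^{[n]}$, whose Euler class is the top Segre class considered in \cite[Section 4]{GS}. It satisfies (i)--(iv) by Lemma \ref{lem:T}. Take an elliptic curve $C$, embedded as a fiber in $S=C\times\PP^1$, and let $\mu=c_1(M|_C)$ have degree one. Then $\cN=C\times\Af^1$ and $c(T_\cN)=1+t$.

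The series $Z_A(S,M)$ and $Z_A(S/C,M)$ have the same $q$-coefficient $M^2$. For a lift of weight $w$ along $C$, the $q$-coefficient of $Z_A(\cN,M^*)$ is $\int_C(wt+\mu)^2/t=2w$. So the formula in (a) could only hold for our lift, $w=0$.

Write $W=\sum W_nq^n$, so that $W_1=-1/t$. The blow-up of $\cN\times\cN$ along the diagonal $\Delta$ is a double cover of $\cN^{[2]}$. On it $M^{[2]}$ has Chern roots $\mu_1-E$ and $\mu_2$, where $E$ is the exceptional divisor and $\mu_1,\mu_2$ are the two pullbacks of $\mu$. The class $E^j$ pushes forward to $0$ for $j=1$ and to $-t^{j-2}[\Delta]$ for $j\ge2$. Hence
\[
W_2=\frac{W_1^2}{2}-\frac12\sum_{j\ge2}t^{j-2}\int_\cN\frac{1}{(1+\mu)^{j+2}}
=\frac1{2t^2}+\frac2t+\frac52+3t+\cdots.
\]
Since $[t^0]W_1=0$, the $q^3$-coefficient of $\log Z_A(\cN,M^*)$ is $[t^0]W_3$. That of $[t^0]\log W$ is
\[
[t^0]\Big(W_3-W_1W_2+\tfrac13W_1^3\Big)=[t^0]W_3+3.
\]
The denominators in (a) and (b) are therefore different. As (b) holds, the formula in (a) fails for this assignment.
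\end{example}

\end{document}
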